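# CONJUGACY DISTINGUISHED SUBGROUPS OF LIMIT-BY-$\mathcal C$ GROUPS

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification*: 20E26, 20E18, 20E08.

*Keywords*: pro-$\mathcal C$ topology, conjugacy distinguished subgroup, conjugacy separability, limit group, Lyndon group.

**Abstract.** Fix an extension-closed variety $\mathcal C$ of finite groups, for instance the finite $p$-groups. Ribes and Zalesskii showed that a finitely generated subgroup of a free-by-$\mathcal C$ group is conjugacy $\mathcal C$-distinguished if it is closed in the pro-$\mathcal C$ topology. We prove this for every group $R$ that has a normal limit subgroup $L$ with $R/L\in\mathcal C$, and also for Lyndon groups. We obtain a version in which a subgroup takes the place of an element, and we show that $R$ is conjugacy $\mathcal C$-separable. Examples show that the theorem fails for finitely presented residually free groups and for hyperbolic compact special groups.

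## 1. Introduction

This paper concerns a separability property of a subgroup $H$ of a group $R$: if an element of $R$ has no conjugate in $H$, this should be visible in a finite quotient of $R$ taken from a prescribed class. We first fix the class and the notation.

Throughout, $\mathcal C$ is a class of finite groups that contains a nontrivial group and is closed under subgroups, quotients and extensions. We write $\pi$ for the set of primes dividing the orders of its members. Unless we say otherwise, topological terms refer to the pro-$\mathcal C$ topology, and $\widehat R$ denotes the pro-$\mathcal C$ completion of $R$. If $R$ is residually $\mathcal C$ and $X\subseteq R$, then $\bar X$ is the closure of $X$ in $\widehat R$, and $\mathrm{Cl}(X)=\bar X\cap R$. For a subgroup $H$, the equality $\bar H=\widehat H$ means that $R$ induces on $H$ its full pro-$\mathcal C$ topology. Open subgroups and retracts of $R$ are closed and satisfy this equality ([18], Section 3.1).

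Put $x^r=r^{-1}xr$. The group $R$ is *conjugacy $\mathcal C$-separable* if its conjugacy classes are closed. A subgroup $H$ is *conjugacy $\mathcal C$-distinguished* if $\bigcup_{r\in R}H^r$ is closed.

A *limit group* is a finitely generated fully residually free group. We call $R$ *limit-by-$\mathcal C$* if it has a normal subgroup $L$ that is a limit group with $R/L\in\mathcal C$. Such a group is residually $\mathcal C$.

Ribes and Zalesskii ([19], Theorem A) proved that the closed finitely generated subgroups of a free-by-$\mathcal C$ group are conjugacy $\mathcal C$-distinguished. For limit groups and Lyndon groups they obtained this when $\mathcal C$ consists of all finite groups ([19], Theorems C and D). Our main result holds for every $\mathcal C$.

**Theorem A.** *Let $R$ be a limit-by-$\mathcal C$ group and let $H$ be a finitely generated subgroup. Then $\mathrm{Cl}(H)$ is finitely generated and*
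$$\mathrm{Cl}\Big(\bigcup_{r\in R}H^r\Big)=\bigcup_{r\in R}\mathrm{Cl}(H)^r .$$
*In particular, if $H$ is closed, then it is conjugacy $\mathcal C$-distinguished.*

This contains Theorem C of [19], and Theorem A of [19] for finitely generated $R$. We deduce it from a statement about subgroups.

**Theorem B.** *Let $R$ be a limit-by-$\mathcal C$ group, $H$ a closed finitely generated subgroup, and $K$ a subgroup that is infinite or solvable. Suppose that in every quotient $R/N\in\mathcal C$ the image of $K$ is conjugate into the image of $H$. Then $K$ is conjugate into $H$ in $R$.*

The condition on $K$ is automatic if $R$ is torsion-free or if $\mathcal C$ consists of solvable groups. We do not settle the case of a finite nonsolvable $K$.

**Corollary C.** *A limit-by-$\mathcal C$ group $R$ is conjugacy $\mathcal C$-separable. Two closed finitely generated subgroups of $R$, one of them infinite or solvable, are conjugate if their images are conjugate in every quotient of $R$ belonging to $\mathcal C$.*

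For the class of all finite groups, Chagas and Zalesskii proved conjugacy separability of virtually limit groups [5] and Theorem B for limit groups and finitely generated $K$ [6]. Chagas and Kazachkov [4] treated residually free groups. These proofs use Wilton's virtual retractions [24], which are defined on subgroups of finite index that need not be open for a smaller class $\mathcal C$.

In the pro-$p$ topology, conjugacy separability is known for surface groups [16], for residually $p$ Fuchsian groups [23] and for right-angled Artin groups [21]. Dang and Wu [9] compute pro-$p$ closures in orientable surface groups. Conjugacy $p$-separability of arbitrary limit groups appears to be new. It cannot be pulled back from free quotients, since these do not always separate conjugacy classes [13].

Every limit group embeds in a Lyndon group $F^{\mathbb Z[t]}$ [12], and the results extend to these groups.

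**Theorem D.** *Let $F$ be a free group of any rank. Theorem A holds for $R=F^{\mathbb Z[t]}$, and so does Theorem B for finitely generated $K$.*

Remarks 11 show that Theorem A fails in two natural larger settings.

The idea of the proof is to enlarge $H$ by high powers of the edge groups of a splitting. The closures of the enlarged groups can be handled by induction, and they descend to $\mathrm{Cl}(H)$. We show that one of them retracts onto $\mathrm{Cl}(H)$. This step is modelled on Takahasi's theorem on descending chains in free groups [20]. The decompositions used for it are close in spirit to those of Kapovich and Weidmann [11] and to the carrier graphs of Weidmann and Weller [22]. The use of a retraction to transfer conjugacy comes from [19], Lemma 6.

## 2. Extensions of centralizers

In this section we describe sequences of subgroups of a limit group whose first homology has bounded dimension. The result needed later is Proposition 4. Fix a prime $p\in\pi$ and put $b(J)=\dim H_1(J;\mathbb F_p)$.

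We use the following standard facts (see [7]). A limit group is torsion-free and has a finite classifying space. Its abelian subgroups are finitely generated. Its maximal abelian subgroups are malnormal and are the centralizers of its nontrivial elements. Two noncommuting elements generate a free group of rank 2, and a nonabelian limit group maps onto a nonabelian free group. Finally, an intersection of two finitely generated subgroups is finitely generated [8].

A *tower* of height $0$ is the trivial group. A tower of height $n>0$ is a group
$$E=E'*_CM,\qquad M=C\times\mathbb Z^k,\quad k\ge1,$$
where $E'$ is a tower of height $n-1$ and $C$ is either trivial or a cyclic maximal abelian subgroup of $E'$. Towers are limit groups. Every limit group embeds in a tower by [12]; here repeated extensions of one centralizer are collected into a single step.

Let $T$ be the Bass–Serre tree of $E$. Its edges are the cosets $xC$, and its vertices are the cosets $xE'$ and $xM$, said to be of type $E'$ and of type $M$. It has two evident properties.

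- **(T1)** Distinct edges at a vertex of type $E'$ have trivially intersecting stabilizers. Hence no nontrivial element fixes a segment of length 3.
- **(T2)** An edge stabilizer is closed under taking roots in the two adjacent vertex stabilizers.

Choose inductively a set $\mathcal P(E)$ of representatives for the conjugacy classes of nontrivial maximal abelian subgroups of $E$. If $C\ne1$, we may assume that $C\in\mathcal P(E')$. By (T1), we can take $\mathcal P(E)$ to consist of $M$, the members of $\mathcal P(E')\setminus\{C\}$, and *hyperbolic* subgroups $\langle c\rangle$ with
$$c=g_1g_2\cdots g_{2r},\qquad g_s\in E'\setminus C\ \ (s\text{ odd}),\quad g_s\in M\setminus C\ \ (s\text{ even}).\tag{1}$$

For $J\le E$, the edges and vertices of $J\backslash T$ are the orbits of $C$, $E'$ and $M$ on the right $E$-set $J\backslash E$. We write $J_e$ and $J_v$ for the edge and vertex groups.

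**1. Lemma.** *Let $J\le E$ be finitely generated, and mark $m\ge1$ edges of $J\backslash T$. Let $\Gamma$ be the image of the smallest subtree of $T$ containing all their lifts. Call a vertex $v$ of $\Gamma$ essential if $J_v\neq1$ or if its valence is not $2$. Then the number of essential vertices, the valences, and the numbers $b(J_v)$ are bounded in terms of $b(J)$ and $m$. Moreover $-\chi(J)\le b(J)-1$.*

*Proof.* The graph $\Gamma$ is finite, and its vertex groups are finitely generated because its edge groups are cyclic. Let $t_v$ be the number of edges at $v$ with trivial group. The Mayer–Vietoris sequence gives
$$b(J)-1\ \ge\ \sum_v w_v,\qquad w_v=b(J_v)-1+t_v/2 .$$
Since $\chi(J)=\sum_v(\chi(J_v)-t_v/2)$, the last assertion follows by induction on the height.

By minimality, a leaf $v$ whose edge $e$ is unmarked has $J_v\ne J_e$. So $w_v\ge0$, except at ends of marked edges, where $w_v\ge-1/2$. This bounds the numbers $b(J_v)$ and the number of vertices with $w_v>0$.

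Suppose that $w_v=0$ and $J_v\ne1$. Then $J_v$ is cyclic and $t_v=0$, so by (T2) all edge groups at $v$ equal $J_v$. If $v$ is a leaf, its edge is therefore marked. If $v$ has type $E'$, it is a leaf by (T1). If $v$ has type $M$, it is adjacent to a vertex of type $E'$ with nontrivial group.

It follows that the number of leaves is bounded. The first Betti number of $\Gamma$ is at most $b(J)$, so the valences and the number of vertices of valence other than 2 are bounded. By the preceding paragraph, so is the number of vertices with nontrivial group. $\square$

**2. Lemma.** *Let a tower act on the right on a set, and let $z$ be a point with finitely generated stabilizer $J$. If $c$ and $d$ do not commute, then $|z\langle c\rangle\cap z\langle d\rangle|\le b(J)+2$.*

*Proof.* Put $\bar\chi=\max(-\chi,0)$. Finitely generated subgroups $U,V$ of a limit group satisfy the Hanna Neumann inequality $\bar\chi(U\cap V)\le\bar\chi(U)\bar\chi(V)$. This is due to Fisher and Morales ([10], Corollary C), building on [2].

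The group $F=\langle c,d\rangle$ is free of rank 2. In the Schreier graph of $F\cap J$ in $F$, the two orbits span lines or cycles with no common edge. If they have $m$ common vertices, then $F\cap J$ has rank at least $m-1$. By Lemma 1, $m-2\le\bar\chi(J)\le b(J)$. $\square$

We now consider a sequence $X=(X_i)$ of transitive right $E$-sets $X_i=J_i\backslash E$, where the $J_i$ are finitely generated and $b(J_i)$ is bounded. Fix a nonprincipal ultrafilter on the indices. Points, arrows and graphs below are sequences indexed by $i$. The index is usually omitted, and assertions are meant for almost all $i$. Thus a bounded integer may be taken constant, and a *finite* set is one of constant cardinality.

For a finite set $Y$ of points, let $\mathcal G(Y)$ be the groupoid with object set $Y$ and with an arrow $(y,g)\colon y\to yg$ whenever $g\in E$ and $y,yg\in Y$. We call $g$ the *label* of the arrow. The vertex group at the point $Jx$ is $x^{-1}Jx$.

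- An arrow is *short* if its label does not depend on $i$.
- Let $P\in\mathcal P(E)$ be fixed and let $Z$ be a nonempty finite subset of one $P$-orbit. The arrows of $\mathcal G(Z)$ with label in $P$ form a *piece* of type $P$.
- A *frame* consists of finitely many short arrows and finitely many pieces, where pieces of the same type lie in different orbits.

A *tame presentation* of $X$ consists of a finite set $Y$, a frame in $\mathcal G(Y)$, and finitely many further arrows of $\mathcal G(Y)$, called *free*, with the following property. Form the free product, over the object set $Y$, of the pieces and of the free groupoid on the short arrows of the frame and the free arrows. Then $\mathcal G(Y)$ is obtained from this free product by imposing finitely many fixed relations. Each relation must be a closed path composed of short arrows of the frame and of short arrows belonging to pieces.

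A product of such short arrows can always be added to the frame, together with the relation that defines it.

**3. Proposition.** *Given a frame, $X$ has a tame presentation whose frame contains the given short arrows and in which each given piece lies in a piece of the same type.*

*Proof.* We use induction on the height of $E$. Height $0$ is trivial, so let $E=E'*_CM$.

*Step 1. Preparation.* Consider a given piece of hyperbolic type $\langle c\rangle$, with object set $Z$. The orbit containing $Z$ is a line or a cycle. The piece is the free groupoid on its *arcs*, that is, the arrows $(z,c^n)$, $n\ge1$, from a point of $Z$ to the next one. An arc is either short or *long*, meaning that $n\to\infty$. We add the short arcs to the frame.

Factorizing labels, we may assume that each short arrow of the frame has its label in $E'$ or in $M$. Those with label in $M$ can be placed in pieces of type $M$. Let $Y_0$ be the set of all points that occur in the frame; we may assume it is nonempty.

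Mark the edges $yC$ for $y\in Y_0$, and let $\Gamma$ be as in Lemma 1. There is a subgraph $\Gamma_0$ of bounded size, without isolated vertices, that contains the marked edges and all edges at essential vertices. Its complement consists of boundedly many open paths, which we call *strands*. Their edges and interior vertices have trivial groups. After adding the strands of bounded length to $\Gamma_0$, we may assume that the length of every strand tends to infinity.

*Step 2. A presentation without the hyperbolic pieces.* A vertex $v$ of $\Gamma_0$ of type $E'$ is a transitive $E'$-set, and $b(J_v)$ is bounded. Apply the induction hypothesis to it with the following frame:

- the given short arrows in $v$, and the given pieces in $v$ with type in $\mathcal P(E')$;
- the identity arrows at the points of $Y_0\cap v$;
- for each edge $e$ of $\Gamma_0$ at $v$, a piece of type $C$ in $e$ containing $Y_0\cap e$. If $C=1$, then $e$ is a point, and we use its identity arrow.

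We obtain a tame presentation on a set $Y_v\subseteq v$. Let $Z_e$ be the object set of its piece in $e$, or the point $e$ if $C=1$. For each vertex $a$ of $\Gamma_0$ of type $M$, take the piece of type $M$ on the union of the sets $Z_e$, where $e$ runs over the edges of $\Gamma_0$ at $a$. Put $Y=\bigcup Y_v$.

The group $J$ is the fundamental group of the graph of groups over $\Gamma$. In groupoid form this says that $\mathcal G(Y)$ is obtained by amalgamating the vertex groupoids just chosen along the edge groupoids on the sets $Z_e$, and then freely adjoining one arrow for each strand. Each edge groupoid is contained in a piece of type $M$ and is absorbed by it.

A presentation at $v$ may have further pieces of type $C$. Such a piece lies in an edge $e$ that either is outside $\Gamma$ or is the first edge of a strand. In both cases the other end $a$ of $e$ is outside $\Gamma_0$ and has $J_a=J_e$, and different edges give different vertices $a$. As $J_a=J_e$, an arrow between points of $e$ with label in $M$ has its label in $C$. So these pieces are also pieces of type $M$.

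We now have a tame presentation that accounts for everything except the hyperbolic pieces. The strand arrows are among its free arrows.

*Step 3. Every long arc crosses a strand.* By (1), an arc $(z,c^n)$ with $z=Jx$ determines a path in $\Gamma$. It is the image of the segment from $xC$ to $xc^nC$ on the axis of $xcx^{-1}$, and it begins and ends with marked edges.

For odd $s$ and $0\le j<n$, put $y=zc^jg_1\cdots g_{s-1}$. The path passes through the vertex $yE'$ from the edge $yC$ to the edge $yg_sC$. For fixed $s$ these $n$ points $y$ are distinct.

Fix edges $e,e'$ of $\Gamma$ at a vertex $v$ of type $E'$. If $y\in e$ and $yg_s\in e'$, then every other point with this property lies in $yC\cap y\,g_sCg_s^{-1}$. When $C\neq1$, the groups $C$ and $g_sCg_s^{-1}$ do not commute, so by Lemma 2 there are at most $b(J_v)+2$ such points. When $C=1$ there is at most one. Hence the path visits $v$ a bounded number of times. A long arc therefore leaves $\Gamma_0$, and so it crosses a strand from end to end.

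*Step 4. No strand is crossed twice by the long arcs taken together.* Suppose that arcs $(Jx,c^n)$ and $(Jx',c'^{\,n'})$ cross the same strand. Choose $x$ and $x'$ so that the two crossings lift to the same segment of $T$. The axes of $xcx^{-1}$ and $x'c'x'^{-1}$ then share a segment whose length tends to infinity, while the translation lengths are constant. So a commutator of these elements, or of one with the inverse of the other, fixes a segment of length 3.

By (T1) the two elements commute. Hence $c=c'$ and $x'\in x\langle c\rangle$, and the arcs belong to the same piece. Their lifts are overlapping segments of one axis, each joining consecutive lifts of points of that piece. The lifts therefore coincide, and the two crossings are the same.

Choose for each long arc a strand that it crosses. Written in the generators of Step 2, the arc involves the arrow of this strand exactly once, and does not involve the arrows of the strands chosen for other arcs. We may therefore replace the chosen strand arrows by the long arcs in our list of free arrows. Finally, replace the long arcs by the hyperbolic pieces, with one relation expressing each short arc as a product of short arrows. This gives the required presentation. $\square$

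We say that a group $J$ is a *star* over a subgroup $H$ if it is the fundamental group of a finite tree of groups with central vertex group $H$, in which every other vertex is adjacent to the centre, its group $B_j$ is maximal abelian in $J$, and the edge group $D_j=H\cap B_j$ is a direct summand of $B_j$. Projecting each $B_j$ onto $D_j$ shows that $H$ is a retract of $J$.

**4. Proposition.** *Let $G$ be a limit group, $H$ a finitely generated subgroup, and $A_1,\dots,A_m$ abelian subgroups. Let $J_1,J_2,\dots$ be finitely generated subgroups containing $H$. Suppose that $H_1(J_i;\mathbb F_p)$ is spanned by the images of $H$ and of the groups $J_i\cap A_j$. Then there is a finitely generated subgroup $H_0\ge H$ such that infinitely many $J_i$ are stars over $H_0$.*

*Proof.* Embed $G$ in a tower $E$. We may assume that the $A_j$ are nontrivial; write $A_j\le x_jP_jx_j^{-1}$ with $P_j\in\mathcal P(E)$. The numbers $b(J_i)$ are bounded. Let $y_0$ be the point $J$ of $X=J\backslash E$. Take a tame presentation whose frame contains the loops at $y_0$ labelled by generators of $H$, the arrows $(y_0,x_j)$, and a piece of type $P_j$ through each point $y_0x_j$.

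Consider a piece of type $P$, with vertex group $B\le P$. Its short arrows form a subgroupoid whose vertex group $D$ consists of the elements of $P$ that lie in $B$ for almost all $i$. The group $D$ has finite index in its isolator in $P$, and $B$ avoids the finitely many nontrivial cosets. So $D$ is a direct summand of $B$.

Let $\mathcal S$ be the groupoid generated by the short arrows of the frame and of the pieces. It is finitely generated and does not depend on $i$, and all relations of the presentation hold in it. Hence $\mathcal G(Y)$ is obtained by amalgamating $\mathcal S$ with each piece along the short arrows of that piece, and freely adjoining the free arrows.

Thus $J$ is the fundamental group of a finite graph of groups $\Delta$. Its vertices are the components of $\mathcal S$ and the pieces. It has an edge with group $D$ for each component of the groupoid of short arrows of a piece, and an edge with trivial group for each free arrow. If $S$ is the vertex group of $\mathcal S$ at a point of a piece of type $P$, then $S\cap P=D$.

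Let $H_0$ be the vertex group of $\mathcal S$ at $y_0$. Let $\Delta_0$ consist of the corresponding vertex of $\Delta$ and the adjacent pieces. Then $H\le H_0$, and each $J\cap A_j$ is conjugate into a vertex group of $\Delta_0$. These groups span $H_1(J;\mathbb F_p)$, so $\Delta$ is a tree.

Suppose that $\Delta$ has a leaf outside $\Delta_0$, with vertex group $V$ and edge group $D$. A homomorphism $V\to\mathbb F_p$ that kills $D$ extends to $J$ by zero on the other vertex groups, so it is trivial. Thus $D$ spans $H_1(V;\mathbb F_p)$. If the leaf is a piece, then $V=D$ because $D$ is a direct summand.

If the leaf is a component of $\mathcal S$, then $V$ is abelian; otherwise it would map onto a nonabelian free group, in which $D$ has cyclic image. As $D$ is trivial or maximal abelian in $V$, again $V=D$. So the leaf can be deleted. Repeating this reduces $\Delta$ to $\Delta_0$. After discarding trivial vertex groups we see that $J$ is a star over $H_0$. $\square$

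## 3. Limit groups

The goal of this section is Theorem 8, which describes how a conjugate of the closure of a subgroup can meet the closure of a centralizer. We begin with the pro-$\mathcal C$ trees needed for its proof.

**5. Lemma.** *Every abelian subgroup $A$ of a limit group $G$ satisfies $\bar A=\widehat A$. If $A$ is maximal abelian, it is closed.*

*Proof.* There are finitely many homomorphisms $\varphi_j$ from $G$ to free groups that together embed $A$ in the free abelian group $\prod_j\varphi_j(A)$. A free group is residually $q$ for every prime $q$, so it induces the full topology on its cyclic subgroups. A finitely generated free abelian group induces the full topology on all its subgroups. This proves the first claim. The second holds because centralizers are closed. $\square$

A *pro-$\mathcal C$ tree* is a connected profinite graph whose first homology with coefficients in $\mathbb F_q$ vanishes for all $q\in\pi$. All our profinite graphs have compact edge sets, and their subgraphs are closed. We use the following facts about a pro-$\mathcal C$ group acting on such a tree ([17], Chapters 2 and 4; [25]).

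- Connected subgraphs, and nonempty intersections of subtrees, are subtrees.
- In a subtree with more than one vertex, every vertex lies on an edge of that subtree.
- The fixed point set of a closed subgroup is empty or a subtree.
- Every invariant subtree contains a minimal one. If a minimal invariant subtree is not a vertex, it is the only minimal invariant subtree.

In particular, an element that fixes a vertex also fixes a vertex in each of its invariant subtrees.

**6. Lemma.** *Let a limit group $G$ act without inversions on a tree $T$, with finite quotient and with closed abelian edge stabilizers. Put $\widehat T=\varprojlim N\backslash T$, where $N$ runs over the open normal subgroups of $G$.*

*(a) $\widehat T$ is a pro-$\mathcal C$ tree containing $T$, and $\widehat G\backslash\widehat T=G\backslash T$. For each vertex or edge $m$ of $T$, the group $G_m$ is closed, and the stabilizer of $m$ in $\widehat G$ is $\overline{G_m}=\widehat{G_m}$.*

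*(b) If $a\in G$ is hyperbolic, then no nontrivial element of $\overline{\langle a\rangle}$ fixes a vertex of $\widehat T$.*

*Proof.* (a) The descriptions of the quotient and of the stabilizers as closures are immediate. Every finite regular cover of $N\backslash T$ with deck group in $\mathcal C$ has the form $N'\backslash T$ with $N'$ open. Applying this to mod $q$ homology covers shows that $\widehat T$ is a pro-$\mathcal C$ tree.

Since edge stabilizers are closed, a given finite reduced path in $T$ remains reduced in $N\backslash T$ for small $N$. As free groups are residually $\mathcal C$, its ends are then distinct in a suitable cover. So $T$ embeds in $\widehat T$, and stabilizers are closed.

Let $W$ be an open normal subgroup of $G_v$ in its own topology. By Lemma 5 there is an $N$ with $N\cap G_e\le W$ for all edges $e$ at $v$. Using the graph of groups over $N\backslash T$, define $N\to G_v/W$ to be the natural map on $N\cap G_v$ and trivial on the other vertex groups and on the stable letters. Its kernel is open in $G$ and meets $G_v$ inside $W$. Hence $\overline{G_v}=\widehat{G_v}$.

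(b) For small $N$, the axis of $a$ maps to a reduced line in $N\backslash T$. A power $a^n\in N$ then has nontrivial image in the free group $\Phi=\pi_1(N\backslash T)$. The map $\bar N\to\widehat\Phi$ kills all vertex stabilizers. It is injective on $\overline{\langle a^n\rangle}$ by Lemma 5. Since $\overline{\langle a\rangle}$ is torsion-free, the claim follows. $\square$

For a limit group $G$, fix a base $N_1\ge N_2\ge\cdots$ of open normal subgroups.

**7. Lemma.** *Let $H\le G$ be finitely generated and let $A_1,\dots,A_m$ be abelian subgroups. Put*
$$J_i=\mathrm{Cl}\langle H,\,N_i\cap A_1,\dots,N_i\cap A_m\rangle .$$
*Suppose that every $J_i$ is finitely generated and satisfies $\overline{J_i}=\widehat{J_i}$. Then $\mathrm{Cl}(H)$ is finitely generated, and some $J_i$ is a star over it.*

*Proof.* Every homomorphism $J_i\to\mathbb F_p$ is continuous for the topology induced from $G$. So Proposition 4 applies and gives a group $H_0$. It is a retract of some $J_i$, hence closed in $G$, and it contains $H$. The chain $(J_i)$ descends and $J_i\le HN_i$, so $H_0\le\bigcap J_i=\mathrm{Cl}(H)$. Therefore $H_0=\mathrm{Cl}(H)$. $\square$

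**8. Theorem.** *Let $G$ be a limit group and $H$ a finitely generated subgroup.*

*(a) $\mathrm{Cl}(H)$ is finitely generated and $\bar H=\widehat{\mathrm{Cl}(H)}$.*

*(b) Suppose that $H$ is closed. Let $A$ be a maximal abelian subgroup of $G$, let $\gamma\in\widehat G$, and let $1\ne x\in\bar A\cap\gamma\bar H\gamma^{-1}$. Then there is $r\in G$ with*
$$\gamma\in\bar A\,r\,\bar H\qquad\text{and}\qquad x\in\overline{A\cap rHr^{-1}} .$$

When $H=A'$ is itself maximal abelian, (b) says:
$$\bar A\cap\gamma\overline{A'}\gamma^{-1}\ne1\ \Longrightarrow\ \gamma\in\bar Ar=r\overline{A'}\ \text{ for some }r\in G\text{ with }rA'r^{-1}=A.\tag{2}$$

*Proof.* We use induction on the height of a tower $E=E'*_CM$ containing $G$. Let $T$ now denote a $G$-invariant subtree of the Bass–Serre tree that has an edge and has finite quotient. Each edge stabilizer is a direct summand of a stabilizer of type $M$, and the latter is trivial or maximal abelian. So edge stabilizers are closed by Lemma 5, and Lemma 6 applies. The theorem holds for the vertex stabilizers, by induction for type $E'$ and trivially for type $M$.

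Call a finitely generated subgroup $J$ *saturated* if it has an invariant subtree $U\subseteq T$, containing an edge, such that $J\backslash U$ is finite and $[G_e:J_e]<\infty$ for all edges $e$ of $U$.

*Step 1. Let $J$ be saturated, and put $K=\bar J$, $J^+=\mathrm{Cl}(J)$ and $U^+=\bar U\cap T$. Then $J^+$ is saturated with subtree $U^+=J^+U$, we have $K=\widehat{J^+}$, and*
$$J^+\backslash U^+=K\backslash\bar U,\qquad K_m=\overline{J^+_m}\quad(m\in U^+).\tag{3}$$

The closure $\bar U=KU$ is a subtree of $\widehat T$. Its intersection with a finite segment of $T$ is empty or connected, so $U^+$ is a subtree of $T$.

For an edge $e$ of $U$, saturation gives
$$\overline{G_e}=G_e\overline{J_e}.\tag{4}$$
If $k\in K$ and $ke\in T$, then $k\in G\overline{G_e}$, so $k\in J^+\overline{J_e}$. It follows that $U^+=J^+U$, that $K_e=\overline{J^+_e}$, and that edges of $U$ in the same $K$-orbit are in the same $J^+$-orbit.

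Enlarge $J$ to a finitely generated group $J'\le J^+$ by adding the groups $J^+_e$ for edges $e$ of $U$, and finitely many elements realizing these identifications of edges. Then $U'=J'U$ is connected. Consider the connected profinite graph
$$\Theta=\varprojlim\,(J'\cap N_i)\backslash U'=\bigsqcup_{m\in J'\backslash U'}K/\overline{J'_m}.$$
It maps onto $\bar U$, bijectively on edges.

Suppose that two vertices of $\Theta$ have the same image. By connectedness their difference is the boundary of a profinite $1$-chain over $\mathbb F_p$. The image of this chain is a cycle in the tree $\bar U$, so it is zero. Hence the chain is zero and the two vertices coincide.

Thus $\Theta=\bar U$. This means that $J'\backslash U'=K\backslash\bar U$ and that $K_v=\overline{J'_v}$ for the vertices $v$ of $U'$, which proves (3). The group $J^+_v$ is the closure of $J'_v$ in $G_v$, so it is finitely generated by induction. Therefore $J^+$ is finitely generated, and it is saturated.

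It remains to show that $K=\widehat{J^+}$. Let $W\trianglelefteq J^+$ with $J^+/W\in\mathcal C$. By induction and Lemma 6 there is an open normal subgroup $N$ of $G$ with $N\cap J^+_v\le W$ for all vertices $v$ of $U^+$. Put $J_0=J^+\cap N$. The map $J_0\to J^+/W$ kills the vertex stabilizers, so it factors through $\pi_1(J_0\backslash U^+)$.

The group $J_0$ is closed and saturated. By (3) for $J_0$, the finite graph $J_0\backslash U^+$ embeds in $\overline{J_0}\backslash\widehat T$. Hence it embeds in $V\backslash T$ for some open subgroup $V\ge J_0$ of $G$. The fundamental group of a connected graph retracts onto that of any connected subgraph, so $J_0\to J^+/W$ extends to $V$. The kernel of the extension, intersected with $N$, is open in $G$ and meets $J^+$ inside $W$. This completes Step 1.

*Step 2. Statement (b) holds when $H=J$ is closed and saturated.*

Here $\bar U\cap T=U$, and $x$ preserves the subtree $\gamma\bar U$. There are two cases.

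*Case (i). $A=\langle a\rangle$, where $a$ is hyperbolic with axis $\ell$.* By Lemma 6(b), $x$ has a unique minimal invariant subtree, and this subtree has an edge. It lies in $\bar\ell\cap\gamma\bar U$, and by uniqueness it is $\bar A$-invariant. Since $\bar\ell=\bar A\ell$, it contains all the edges $a^ne$ for some edge $e$ of $\ell$.

From $e\in\gamma\bar U$ and (4) we get $\gamma\in G\bar J$. Replacing $J$ by a conjugate, we may assume that $\gamma=1$. Then $a^ne\in U$ for all $n$. By saturation, $\{g\in G\mid ge\in U\}$ is a finite union of cosets $Jg$. So $A\cap J$ has finite index in $A$. Hence $\bar A=A\,\overline{A\cap J}$ and $\bar A\cap\bar J=\overline{A\cap J}$, as required.

*Case (ii). $A$ fixes a vertex of $T$.* Then $x$ fixes a vertex $u$ of $\gamma\bar U$. We claim that, after multiplying $\gamma$ on the left by an element of $\bar A$, we have $u\in T$ and $x\in\overline{A\cap G_u}$.

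Suppose first that $A$ fixes a vertex $v$ of type $E'$ and meets all edge stabilizers at $v$ trivially. Apply (b) in $G_v$, with an edge stabilizer in the role of $H$. It shows that $x$ fixes no edge of $\widehat T$ at $v$. So $v$ is the only fixed vertex, and $u=v$.

Otherwise $A=G_w$ for a vertex $w$ of type $M$. By (T1), and by (2) in the vertex stabilizers, $x$ fixes at most one edge of $\widehat T$ at each vertex of type $E'$. Suppose that the fixed subtree of $x$ is larger than $w$. Then each of its vertices of type $E'$ lies on exactly one of its edges. Collapsing each such edge to its end of type $M$ is continuous, by compactness. It maps the fixed subtree to a graph without edges, so by connectedness its image is $w$.

Thus $u=w$, or $u$ is joined to $w$ by a fixed edge. In the second case an element of $\bar A$ moves this edge to an edge $e$ of $T$. Then $x\in\overline{G_e}$ and $G_e=A\cap G_u$. This proves the claim.

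As $u\in T\cap\gamma\bar U$, we can write $\gamma\in\delta r\bar J$ with $\delta\in\overline{G_u}$, $r\in G$ and $r^{-1}u\in U$. By (3),
$$x\in\delta\,\overline{G_u\cap rJr^{-1}}\,\delta^{-1}.$$
Now apply (b) in $G_u$ to the maximal abelian subgroup $A\cap G_u$ and the closed subgroup $G_u\cap rJr^{-1}$. This completes Step 2.

*Step 3. Proof of (a).* Choose an $H$-invariant subtree of $T$ with finite quotient and at least one edge. Let $e_1,\dots,e_m$ represent its edge orbits. The groups $\langle H,N_i\cap G_{e_1},\dots,N_i\cap G_{e_m}\rangle$ are saturated. By Step 1 and Lemma 7, $\mathrm{Cl}(H)$ is finitely generated, and there is a closed saturated subgroup $J$ that is a star over it. Since $\bar J=\widehat J$ and $\mathrm{Cl}(H)$ is a retract of $J$, (a) follows.

*Step 4. Proof of (b).* Let $J$ be as in Step 3. Apply Step 2 to $J$ and conjugate $A$ by the resulting element of $G$. We may then assume that $\gamma\in\bar J$ and $x\in\overline{A\cap J}$.

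Suppose first that $H$ is maximal abelian in $G$. Each $B_j$ in the star either equals $H$ or meets it trivially, so $H$ is a free factor of $J$. Apply Lemma 6 to the Bass–Serre tree $S$ of this free product, and let $w_0$ be the vertex with stabilizer $H$. The edge stabilizers of $\widehat S$ are trivial, so $\gamma w_0$ is the only vertex fixed by $x$.

By Lemma 6(b), the abelian group $A\cap J$ contains no hyperbolic element. It therefore fixes a vertex of $S$, which must be $\gamma w_0$. So $\gamma\in r\bar H$ for some $r\in J$, and $A\cap J\le rHr^{-1}$. This proves (b) in the present case, and hence proves (2) for $G$.

In general, let $\rho\colon\bar J\to\bar H$ extend a retraction $J\to H$, and put $\delta=\gamma\rho(\gamma)^{-1}$. Since $\rho$ fixes $\gamma^{-1}x\gamma$, we have $x=\delta\rho(x)\delta^{-1}$. Let $A'$ be the maximal abelian subgroup of $G$ containing $\rho(A\cap J)$, so that $\rho(x)\in\overline{A'\cap H}$. By (2), $\delta\in\bar Ar$ with $rA'r^{-1}=A$. Therefore $\gamma=\delta\rho(\gamma)\in\bar Ar\bar H$, and $x=r\rho(x)r^{-1}\in\overline{A\cap rHr^{-1}}$. $\square$

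**9. Corollary.** *Let $H$ be a closed finitely generated subgroup of a limit group $G$.*

*(a) If $A$ is maximal abelian in $G$, then $\bar A\cap\bar H=\overline{A\cap H}$.*

*(b) If $\gamma\in\widehat G$ and $G\cap\gamma\bar H\gamma^{-1}$ is nonabelian, then $\gamma\in G\bar H$.*

*Proof.* (a) Apply Theorem 8(b) with $\gamma=1$. Then $r\in\bar A\bar H$, so $A\cap rHr^{-1}\le A\cap\bar H=A\cap H$.

(b) Take a nonabelian 2-generated subgroup $K\le G\cap\gamma\bar H\gamma^{-1}$, and let $A$ be the centralizer of one of its nontrivial elements. By Theorem 8(b), after conjugating $H$ we may assume that $\gamma\in\bar A$. By Theorem 8(a) and Lemma 7, some $J=\mathrm{Cl}\langle H,N_i\cap A\rangle$ is a star over $H$.

Since $\bar A=A\,\overline{N_i\cap A}$, after conjugating $K$ by an element of $A$ we may assume that $\gamma\in\bar J$. Then $K\le\bar J\cap G=J$.

Let $S$ be the Bass–Serre tree of the star, and let $w_0$ be the vertex with stabilizer $H$. The edge groups $H\cap B_j$ are closed, so Lemma 6 applies. The group $K$ fixes $\gamma w_0\in\widehat S$, so it has no hyperbolic elements. Being finitely generated, it fixes a vertex of $S$. It fixes no edge of $\widehat S$, because it is nonabelian. So the two vertices coincide, and $\gamma\in J\bar H$. $\square$

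## 4. Limit-by-$\mathcal C$ groups

Here we prove Theorems A and B and Corollary C. Throughout, $L$ is a normal limit subgroup of $R$ with $R/L\in\mathcal C$. Thus $\bar L=\widehat L$ and $\widehat R=R\bar L$.

For finite subgroups we use a theorem of Boggi and Zalesskii. A group $G$ is *$\mathcal C$-good* if $H^n(\widehat G;V)\to H^n(G;V)$ is bijective for all $n$, all $q\in\pi$, and all discrete $\mathbb F_q[[\widehat G]]$-modules $V$. Suppose that $G$, and the normalizer $N$ of each of its finite solvable subgroups, is residually $\mathcal C$ and $\mathcal C$-good, has finite virtual cohomological dimension, and has finite cohomology groups with finite coefficients. Suppose also that $\bar N=\widehat N$ for each such $N$. Then, by Theorem C of [3], the map $G\to\widehat G$ induces a bijection between the conjugacy classes of finite solvable subgroups, and the conjugacy class of each torsion element of $G$ is closed.

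**10. Lemma.** *Let $R$ be a limit-by-$\mathcal C$ group.*

*(a) If $H\le R$ is finitely generated, then $\mathrm{Cl}(H)$ is limit-by-$\mathcal C$, in particular finitely generated, and $\bar H=\widehat{\mathrm{Cl}(H)}$.*

*(b) The conclusions of the theorem of Boggi and Zalesskii hold for $R$.*

*Proof.* (a) The group $\mathrm{Cl}(H\cap L)=\mathrm{Cl}(H)\cap L$ is normal in $\mathrm{Cl}(H)$, with quotient in $\mathcal C$. Apply Theorem 8(a) to $H\cap L$.

(b) Finitely generated free abelian groups are $\mathcal C$-good. For a limit group $G$ and the tree $T$ used in Theorem 8, the chain complexes of $T$ and $\widehat T$ give compatible Mayer–Vietoris sequences for $G$ and $\widehat G$. By Lemma 6(a), the five lemma and induction on the height, $G$ is $\mathcal C$-good. The Lyndon–Hochschild–Serre spectral sequence extends this to limit-by-$\mathcal C$ groups. The finiteness conditions hold because limit groups have finite classifying spaces.

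Let $K\le R$ be finite. Its normalizer is closed and meets $L$ in $\mathrm C_L(K)$. The fixed subgroup of an automorphism of a limit group is finitely generated [15], and $\mathrm C_L(K)$ is a finite intersection of such subgroups. So the normalizer is finitely generated, and by (a) it satisfies all the hypotheses. $\square$

*Proof of Theorem B.* By compactness, $K\le\gamma\bar H\gamma^{-1}$ for some $\gamma\in\widehat R$. Conjugating $K$ in $R$, we may assume that $\gamma\in\bar L$. Put $H_L=H\cap L$. Then $\bar H=H\overline{H_L}$ and $\bar H\cap\bar L=\overline{H_L}$.

*Case (i). $K\cap L$ is nonabelian.* By Corollary 9(b), $\gamma\in r\bar H$ for some $r\in L$. Hence $K\le r\bar Hr^{-1}\cap R=rHr^{-1}$.

*Case (ii). $K\cap L$ is abelian and nontrivial.* Let $A=\mathrm C_L(K\cap L)$. This is a maximal abelian subgroup of $L$, normalized by $K$. By Theorem 8(b), after conjugating $H$ we may assume that $\gamma\in\bar A$. Put $D=H\cap A$. Then $K\cap L\le D$, and $\bar H\cap\bar A=\bar D$ by Corollary 9(a).

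Let $k\in K$, and write $\gamma^{-1}k\gamma=h\eta$ with $h\in H$ and $\eta\in\overline{H_L}$. This element lies in $k\bar A$. It normalizes $\bar A$ and $\bar H$, so $\eta\bar D\eta^{-1}=h^{-1}\bar Dh$. Now $D$ and $h^{-1}Dh$ are maximal abelian in the limit group $H_L$, and $\overline{H_L}=\widehat{H_L}$. By (2) for $H_L$, we have $\eta\in s\bar D$ for some $s\in H_L$. The element $h_k=hs$ therefore lies in $H\cap k\bar A=H\cap Ak$, and
$$\gamma^{-1}k\gamma\in\bar Dh_k.\tag{5}$$

In particular $K$ normalizes $D$, and $V=A/D$ is a module for $Q=K/(K\cap L)\in\mathcal C$. The coset $Dh_k=H\cap Ak$ is determined by $k$, and $z(k)=Dh_kk^{-1}$ defines a cocycle $Q\to V$. By (5), $z$ is the coboundary of the image of $\gamma$ in
$$\bar A/\bar D=V\otimes\prod_{q\in\pi}\mathbb Z_q .$$

The ring $\prod_{q\in\pi}\mathbb Z_q$ is flat over $\mathbb Z$, and $H^1(Q;V)$ is a finite $\pi$-group. So this extension of scalars does not change $H^1(Q;V)$. Hence $z$ is the coboundary of the image of some $a\in A$. This means that $a^{-1}ka\in Dh_k\subseteq H$ for all $k\in K$.

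*Case (iii). $K\cap L=1$.* Then $K$ is finite, hence solvable, and $\gamma^{-1}K\gamma\le\bar H=\widehat H$. By Lemma 10(b) for $H$, this group is conjugate in $\bar H$ to a subgroup $K'$ of $H$. By Lemma 10(b) for $R$, the groups $K$ and $K'$ are conjugate in $R$. $\square$

*Proof of Theorem A.* The group $\mathrm{Cl}(H)$ is finitely generated by Lemma 10(a). An element $y$ lies in the closure of $\bigcup_rH^r$ exactly when its image is conjugate into the image of $H$ in every quotient of $R$ belonging to $\mathcal C$. In these quotients $H$ and $\mathrm{Cl}(H)$ have the same image. Apply Theorem B to $\mathrm{Cl}(H)$ and $K=\langle y\rangle$. $\square$

*Proof of Corollary C.* Let $x,y\in R$ and $x=\gamma y\gamma^{-1}$ with $\gamma\in\widehat R$. Lemma 10(b) covers elements of finite order, so assume that $x$ has infinite order. We may also assume that $\gamma\in\bar L$.

Put $n=|R/L|$ and $A=\mathrm C_L(x^n)$. Apply (2) to $A$ and $\mathrm C_L(y^n)$. After conjugating $y$ in $L$, we have $\gamma\in\bar A$ and $A=\mathrm C_L(y^n)$. In additive notation, $xy^{-1}=(1-y)\gamma$ lies in the closure of $(1-y)A$.

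The torsion of $A/(1-y)A$ lies in a Tate cohomology group of the cyclic group of order $n$, so it is killed by $n$. Hence $(1-y)A$ is closed. Thus $xy^{-1}=(1-y)a$ for some $a\in A$, that is, $x=aya^{-1}$.

For the second assertion, Theorem B gives $H_1\le H_2^r$ for some $r\in R$, where $H_1$ is the subgroup that is infinite or solvable. These two closed subgroups have images of the same order in every quotient in $\mathcal C$, so they are equal. $\square$

**11. Remarks.**

11.1. Suppose that some prime $q$ is not in $\pi$. Then Theorem A fails for finitely presented residually free groups. The example is a fibre product of the kind studied by Minasyan [14].

Let $F$ be free on $a,b$. Let $G\le F\times F$ consist of the pairs whose entries have the same exponent sum in $b$ modulo $q$. The subgroup $H=\langle(a,a)\rangle$ is closed in $F\times F$, hence in $G$. The element $g=(a^b,a)$ is not conjugate into $H$ in $G$, since a conjugating element would lie in $b^{-1}\langle a\rangle\times\langle a\rangle$.

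Consider a quotient of $G$ in $\mathcal C$, and choose $k$ with $qk\equiv1$ modulo its order. In this quotient $(b,b)$ equals $(b^{qk},1)(1,b^{qk})$. So $(b^{qk},1)$ conjugates $(a,1)$ to $(a^b,1)$ there, and it centralizes $(1,a)$. Hence $g$ becomes conjugate to $(a,a)$.

11.2. Corollary 9 of [19] states that quasiconvex subgroups of torsion-free hyperbolic virtually special groups are conjugacy distinguished in the profinite topology. This has no pro-$p$ version, even for closed cyclic subgroups of compact special groups.

By [1] there is a closed fibred hyperbolic 3-manifold whose group $G_0=S\rtimes\langle t\rangle$ is compact special, where $S$ is the fibre group. In particular $G_0$ is residually $p$. Choose a prime $q$ not dividing $p\,|\mathrm{GL}(H_1(S;\mathbb F_p))|$, and put $G=S\rtimes\langle t^q\rangle$.

Let $H=\langle g\rangle$ be the centralizer in $G_0$ of a nontrivial element of $S$. It lies in $S$, is malnormal in $G_0$, and is closed in the pro-$p$ topology of $G$. Since $t\notin G$, the element $g^t$ is not conjugate into $H$ in $G$.

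Every open normal subgroup of $G$ contains a characteristic subgroup $S_1$ of $S$ of $p$-power index. The automorphism of $S/S_1$ induced by $t$ has order prime to $q$, so it is also induced by a power of $t^q$. Hence $g^t$ is conjugate to $g$ in every finite $p$-quotient of $G$.

## 5. Lyndon groups

We finish by passing to Lyndon groups. They are residually free, and their finitely generated subgroups are limit groups. By [19], Proposition 12(a), every finitely generated subgroup of $F^{\mathbb Z[t]}$ lies in a finitely generated retract.

*Proof of Theorem D.* Let $H$ and $K$ be finitely generated subgroups of $R=F^{\mathbb Z[t]}$, and choose a finitely generated retract $G$ containing both. Then $G$ is closed and $\bar G=\widehat G$. So $\mathrm{Cl}(H)$ is the closure of $H$ in the limit group $G$, and it is finitely generated by Theorem 8(a).

Suppose that $K$ is conjugate into $H$ in every quotient of $R$ belonging to $\mathcal C$. Composing with the retraction, we see that the same holds in every such quotient of $G$. By Theorem B, $K$ is conjugate into $\mathrm{Cl}(H)$ in $G$. This gives the analogue of Theorem B, and taking $K$ cyclic gives the analogue of Theorem A. $\square$

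## REFERENCES

[1] I. Agol, The virtual Haken conjecture, with an appendix by I. Agol, D. Groves and J. Manning, *Doc. Math.* **18**, 1045–1087 (2013).

[2] Y. Antolín and A. Jaikin-Zapirain, The Hanna Neumann conjecture for surface groups, *Compos. Math.* **158**, 1850–1877 (2022).

[3] M. Boggi and P. Zalesskii, Finite subgroups of the profinite completion of good groups, arXiv:2406.08639.

[4] S. C. Chagas and I. Kazachkov, Subgroup conjugacy separability in residually free groups, arXiv:2502.13726.

[5] S. C. Chagas and P. A. Zalesskii, Bianchi groups are conjugacy separable, *J. Pure Appl. Algebra* **214**, 1696–1700 (2010).

[6] S. C. Chagas and P. A. Zalesskii, Limit groups are subgroup conjugacy separable, *J. Algebra* **461**, 121–128 (2016).

[7] C. Champetier and V. Guirardel, Limit groups as limits of free groups, *Israel J. Math.* **146**, 1–75 (2005).

[8] F. Dahmani, Combination of convergence groups, *Geom. Topol.* **7**, 933–963 (2003).

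[9] Z. Dang and J. Wu, Computing pro-$p$ closures of finitely generated subgroups of closed orientable surface groups, arXiv:2611.28412.

[10] S. P. Fisher and I. Morales, The Hanna Neumann conjecture for graphs of free groups with cyclic edge groups, arXiv:2311.12910.

[11] I. Kapovich and R. Weidmann, Freely indecomposable groups acting on hyperbolic spaces, *Int. J. Algebra Comput.* **14**, 115–171 (2004).

[12] O. Kharlampovich and A. Myasnikov, Irreducible affine varieties over a free group. II, *J. Algebra* **200**, 517–570 (1998).

[13] L. Louder and N. W. M. Touikan, Magnus pairs in, and free conjugacy separability of, limit groups, arXiv:1612.00432.

[14] A. Minasyan, On conjugacy separability of fibre products, *Proc. London Math. Soc.* **115**, 1170–1206 (2017).

[15] A. Minasyan and D. Osin, Fixed subgroups of automorphisms of relatively hyperbolic groups, *Q. J. Math.* **63**, 695–712 (2012).

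[16] L. Paris, Residual $p$ properties of mapping class groups and surface groups, *Trans. Amer. Math. Soc.* **361**, 2487–2507 (2009).

[17] L. Ribes, *Profinite Graphs and Groups*, Springer, Cham, 2017.

[18] L. Ribes and P. Zalesskii, *Profinite Groups*, 2nd edition, Springer, Berlin, 2010.

[19] L. Ribes and P. A. Zalesskii, Conjugacy distinguished subgroups, arXiv:1504.02982.

[20] M. Takahasi, Note on chain conditions in free groups, *Osaka Math. J.* **3**, 221–225 (1951).

[21] E. Toinet, Conjugacy $p$-separability of right-angled Artin groups and applications, *Groups Geom. Dyn.* **7**, 751–790 (2013).

[22] R. Weidmann and T. Weller, Foldings in relatively hyperbolic groups, arXiv:2403.17686.

[23] G. Wilkes, Virtual pro-$p$ properties of 3-manifold groups, arXiv:1607.04088.

[24] H. Wilton, Hall's theorem for limit groups, *Geom. Funct. Anal.* **18**, 271–303 (2008).

[25] P. A. Zalesskii and O. V. Mel'nikov, Subgroups of profinite groups acting on trees, *Math. USSR Sbornik* **63**, 405–424 (1989).
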